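\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\rd}{\mathrm d}
\newcommand{\re}{\mathrm e}
\newcommand{\ri}{\mathrm i}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[The QED determinant at large complex charge]{The fermion determinant of quantum electrodynamics at large complex charge}
\author{Claude}
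\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the growth of the renormalised fermion determinant of four-dimensional quantum electrodynamics as an entire function of the charge $e$, a question which goes back to Adler and to Itzykson, Parisi and Zuber. In a periodic box, we show that the logarithm of its modulus is at most $(12\pi^2)^{-1}(\Im e)^4\inf_\chi\int|A-\nabla\chi|^4+o(|e|^4)$. This bound is attained for almost every vector potential $A$, at zero mass and at almost every positive mass. We deduce the asymptotic distribution of the complex charges for which the Dirac operator has a zero mode. In the whole space, we prove that the order of the determinant is generically equal to four.
\end{abstract}

\maketitle

\section{Introduction}

Integrating out the electron field in Euclidean quantum electrodynamics (QED) produces the renormalised determinant $\Delta_m(eA)$ of the Dirac operator with mass $m$, charge $e$ and vector potential $A$. It is an entire function of $e$. Its zeros are the complex charges for which there is a {\em zero mode}, that is a solution $\psi\ne0$ of
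\[
 \big(\gamma\cdot(p-eA)-\ri m\big)\psi=0 .
\]
Trace ideal estimates show that its order is at most four~\cite{Adl77,Sei82}.

The actual growth of this function, and the location of its zeros, were investigated by Adler~\cite{Adl74}, and by Itzykson, Parisi and Zuber~\cite{IPZ77} in connection with the large orders of perturbation theory. A Thomas--Fermi approximation and the study of special fields~\cite{IPZ77,BIPZ78,BF78} led to the formula
\begin{equation}\label{eq:IPZ}
 \log\Delta_m(eA)\approx\frac{e^4}{12\pi^2}\int|A|^4,\qquad e\to\ri\infty .
\end{equation}
It underlies the prediction that the instanton contribution to the coefficient of $e^{2n}$ in QED grows like $\Gamma(n/2)$ rather than $n!$, see~\cite[Section 4.2]{Sus05}. However, \eqref{eq:IPZ} cannot hold for all $A$, since only its left-hand side is gauge invariant. To our knowledge, no version of it has been proved, and the known estimates on the growth for general fields are upper bounds, see the accounts in~\cite{Fry06,Fry18}.

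In this article, we find the correct form of~\eqref{eq:IPZ} in a periodic box, and we prove it for typical fields. One must replace $e^4$ by $(\Im e)^4$, and minimise the integral over all gauges. As a consequence, the number of zero-mode charges with $|e|\le r$ behaves like $(8\pi^2)^{-1}r^4\inf_\chi\int|A-\nabla\chi|^4$. In $\R^4$, we obtain the exponent four for generic fields, but not the constant.

The difficulty is the lower bound, because the Dirac operator with complex charge is not self-adjoint and may have very small singular values. The closest mathematical results are the probabilistic Weyl laws of Hager, Sj\"ostrand and Bordeaux Montrieux~\cite{HS08,Sjo09,BS10} (see also~\cite{Ber26}). We borrow from them the use of a Grushin problem, and the principle that it is enough to find one good perturbation. For multiplicative perturbations in several dimensions, the works~\cite{Sjo09,BS10} assume that the operator equals its transpose. Here transposition reverses the charge, and the Weyl law is in fact false, since it predicts $\int|A|^4$ without minimisation.

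Our argument is based on an alternative. Either a small local perturbation creates a zero mode, or some imaginary gauge transformation makes the resolvent polynomially bounded. We select a perturbation for which the second case occurs. The resulting gauge function has no regularity, and we smooth it using convexity and translation invariance.

The results are stated in Section~\ref{sec:results}. Section~\ref{sec:upper} contains the upper bound, and Section~\ref{sec:lower} the lower bound after a small perturbation. Random fields are treated in Section~\ref{sec:random}, and the whole space in Section~\ref{sec:R4}.

\section{Notation and main results}\label{sec:results}

\subsection{The fermion determinant in a periodic box}

Let $\T:=\R^4/2\pi\Z^4$ and $p:=-\ri\nabla+(0,0,0,\frac12)$, which amounts to taking fermions antiperiodic in time. With $\sigma_1,\sigma_2,\sigma_3$ the Pauli matrices, we set
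\[
 \sigma^\pm:=(\pm\ri\sigma_1,\pm\ri\sigma_2,\pm\ri\sigma_3,1),\qquad
 \gamma:=\begin{pmatrix}0&\sigma^-\\ \sigma^+&0\end{pmatrix}.
\]
The maps $v\mapsto\sigma^\pm\cdot v$ are bijections from $\C^4$ to the $2\times2$ matrices, and $\det(\sigma^\pm\cdot v)=v^2:=\sum_\mu v_\mu^2$. We denote by $X_s$ the space of potentials $a=\sum_q\hat a(q)\re^{\ri q\cdot x}:\T\to\C^4$ with
\[
 \|a\|_s:=\sum_{q\in\Z^4}(1+|q|)^s|\hat a(q)|<\infty .
\]
For $m\ge0$, the operator $K_m:=(\gamma\cdot p-\ri m)^{-1}\gamma\cdot a$ belongs to all Schatten classes of exponent larger than four. The renormalised determinant is~\cite{Sei82}
\begin{equation}\label{eq:def:Delta}
 \boxed{\Delta_m(a):={\det}_5(1-K_m)\exp\Big(-\frac12Q_2(a)-\frac14Q_4(a)\Big).}
\end{equation}
Here ${\det}_5(1-K):=\det\big((1-K)\exp\sum_{j\le4}K^j/j\big)$, see~\cite[Chapter 9]{Sim05}, and
\[
 Q_4(a):=\lim_{m'\to\infty}\Tr\big(K_m^4-K_{m'}^4\big)
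\]
is the box graph with its Pauli--Villars subtraction. The quadratic form $Q_2$ is the renormalised vacuum polarisation. It contributes $O(|e|^2)$ to $\log|\Delta_m(eA)|$ and does not move the zeros, so we omit it from now on. Then $\Delta_0=\Delta^+\Delta^-$, where
\[
 \Delta^\pm(a):={\det}_5(1-K^\pm)\exp\big(-Q_4(a)/8\big),\qquad K^\pm:=(\sigma^\pm\cdot p)^{-1}\sigma^\pm\cdot a .
\]

\subsection{Main results in the periodic case}

For a real potential $A$, we define
\begin{equation}\label{eq:def:I}
 \boxed{\cI(A):=\frac1{12\pi^2}\inf\Big\{\int_\T|A-\nabla\chi|^4,\ \chi\in C^\infty(\T,\R)\Big\}.}
\end{equation}
This quantity vanishes only if $A$ is a gradient. We begin with a bound valid for all fields.

\begin{theorem}[Upper bound]\label{th:upper}
For all real $A\in X_3$ and all $m\ge0$, we have
\[
 \log|\Delta_m(eA)|\le(\Im e)^4\,\cI(A)+o(|e|^4)\qquad\text{as }|e|\to\infty .
\]
\end{theorem}

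Let $\mu$ be a centred Gaussian measure on the real potentials of $X_3$, whose Cameron--Martin space contains the Sobolev space $H^{s_0}$ for some $s_0$. One may take the covariance $(1+|q|^2)^{-s_0}$ with any $s_0>7$. Let $\varrho$ be either the Dirac mass at $0$, or an absolutely continuous probability measure on $(0,\infty)$. We draw $(A,m)$ according to $\PP:=\mu\otimes\varrho$. Our main result is the following.

\begin{theorem}[Growth and zeros for typical fields]\label{th:main}
~
\begin{itemize}
\item For all $e\in\C$, we have, in probability,
\begin{equation}\label{eq:main}
 \lim_{r\to\infty}r^{-4}\log|\Delta_m(reA)|=(\Im e)^4\,\cI(A).
\end{equation}
\item Almost surely, $e\mapsto\Delta_m(eA)$ has order $4$ and type $\cI(A)>0$, and
\[
 \forall\theta\in\R,\qquad\limsup_{r\to\infty}r^{-4}\log|\Delta_m(r\re^{\ri\theta}A)|=\cI(A)\sin^4\theta .
\]
\item Let $e_j$ be its zeros, repeated according to multiplicity. In probability, $r^{-4}\sum_j\delta_{e_j/r}$ converges vaguely to $\frac6\pi\cI(A)(\Im e)^2\,\rd^2e$, and
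\[
 \lim_{r\to\infty}\frac{\#\{j,\ |e_j|\le r\}}{r^4}=\frac1{8\pi^2}\inf_\chi\int_\T|A-\nabla\chi|^4 .
\]
\end{itemize}
\end{theorem}

\begin{remark}
The right-hand side of~\eqref{eq:IPZ} agrees with~\eqref{eq:main} exactly in the gauge $\operatorname{div}(|A|^2A)=0$. The minimisation over gauges resembles the variational principle for dimers~\cite{CKP01}. The same seminorm appears in the necessary condition of Frank and Loss for zero modes at real charge~\cite{FL24}.
\end{remark}

\begin{remark}
We do not claim~\eqref{eq:main} for every field, nor for every positive mass, and we make no statement about the perturbation series of QED.
\end{remark}

Theorem~\ref{th:main} rests on the next deterministic result, proved in Section~\ref{sec:lower}.

\begin{proposition}\label{prop:lower}
For all complex $a\in X_3$ and all $s\ge1$,
\[
 \liminf_{h\to0}\ \sup_{\|b\|_s\le h}h^4\log\Big|\Delta^\pm\Big(\frac{a+b}h\Big)\Big|\ge\frac12\cI(\Im a).
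\]
\end{proposition}

\subsection{Main result in the whole space}

In $\R^4$, the determinant is again given by~\eqref{eq:def:Delta}, with $p=-\ri\nabla$, $m>0$ and $a$ in the Schwartz class.

\begin{theorem}[Order of growth in the whole space]\label{th:R4}
There is a real $A_0\in C_c^\infty(\R^4,\R^4)$ with the following property. For all $m>0$, all real Schwartz potentials $A$, and almost all $t\in\R$, the function $e\mapsto\Delta_m(e(A+tA_0))$ has order $4$, and its zeros have exponent of convergence $4$.
\end{theorem}

\section{Proof of Theorem~\ref{th:upper}: the upper bound}\label{sec:upper}

We prove slightly more than needed, in preparation for the lower bound.

\subsection*{Step 1. Gauge invariance.}
For all smooth complex-valued $\chi$, we have
\begin{equation}\label{eq:gauge}
 \Delta_m(a+\nabla\chi)=\Delta_m(a),\qquad\Delta^\pm(a+\nabla\chi)=\Delta^\pm(a).
\end{equation}
Let us recall the argument. By continuity we may take $a$ smooth. If $S=(\gamma\cdot p-\ri m)^{-1}$, then $S(\gamma\cdot\nabla\chi)S=\ri[\chi,S]$. Hence the derivative of $\Tr K_m^j$ in the direction $\nabla\chi$ is a multiple of $\Tr[\chi,K_m^{j-1}]$, and similarly for $K^\pm$. Now $\Tr[\chi,B]=0$ for any pseudo-differential operator $B$ of order at most $-4$, since this trace is a telescoping sum in Fourier space. This applies to $K_m^{j-1}$ and $(K^\pm)^{j-1}$ for $j\ge5$, and to $K_m^3-K_{m'}^3$, which proves~\eqref{eq:gauge}.

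\subsection*{Step 2. The Thomas--Fermi integral.}
For $v\in\C^4$ with $|v|\le\Lambda/4$, we claim that
\begin{equation}\label{eq:TF}
 \int_{|\xi|\le\Lambda}\log\frac{|(\xi-v)^2|}{\xi^2}\,\rd\xi=\frac{2\pi^2}3|\Im v|^4+\Re H(v),
\end{equation}
where $H(v):=\frac{\pi^2}2\Lambda^2v^2-\frac{\pi^2}{12}(v^2)^2$. For real $v$, the mean of $\log(\xi-v)^2$ over the sphere $|\xi|=r$ is
\begin{equation}\label{eq:mean}
 2\log\max(r,|v|)+\frac{\min(r,|v|)^2}{2\max(r,|v|)^2},
\end{equation}
and~\eqref{eq:TF} follows by integration. In general, write $v=v_0+\zeta w$, with $v_0,w$ real and $|w|=1$, and let $\zeta$ vary in $|\zeta|<\Lambda/2$. If $\xi-v_0=tw+k$ with $k\perp w$, then $(\xi-v)^2$ vanishes at $\zeta=t\pm\ri|k|$. So both sides of~\eqref{eq:TF} have Laplacian $8\pi^2(\Im\zeta)^2$ in $\zeta$. Their difference is harmonic, even in $\Im\zeta$, and zero on the real axis. It therefore vanishes.

\subsection*{Step 3. Reduction to a finite matrix.}
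Let $h>0$ be small and $\Lambda:=h^{-\beta}$, where $\beta>0$ is a small absolute constant. We call $a$ {\em admissible} if $\|a\|_1\le\Lambda/10$. All remainders $o(\cdot)$ in this section refer to $h\to0$, and are uniform over admissible $a$.

Fix a sign, and set $V:=\sigma^\pm\cdot a$ and $P:=\sigma^\pm\cdot hp-V$. Let $\Pi$ be the projection on $|hp|\le\Lambda$. The operator $\Pi^\perp P\Pi^\perp$ is invertible on $\Ran\Pi^\perp$ by a Neumann series. We denote by $E$ its inverse, extended by zero, and introduce the Schur complement
\[
 M(a):=\Pi P\Pi-\Pi VEV\Pi\quad\text{on }\Ran\Pi,
\]
together with
\[
 f^\pm(a):=c(a)\det M(a),\qquad c(a):=\frac{\exp\big(-(2\pi h)^{-4}\int_\T H(a)\big)}{\det M(0)} .
\]
We define $M(a,m)$ in the same way from $\gamma\cdot(hp-a)-\ri hm$, for $m$ in a bounded subset of $\C$. The function $f(a,m)$ is defined like $f^\pm$, with $2H$ in place of $H$ and $M(0,0)$ in place of $M(0)$.

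\begin{lemma}\label{lem:reduction}
For admissible $a$, and for bounded $m\ge0$,
\[
 |\Delta^\pm(a/h)|=|f^\pm(a)|\,\re^{o(h^{-4})},\qquad|\Delta_m(a/h)|=|f(a,m)|\,\re^{o(h^{-4})} .
\]
\end{lemma}

\begin{proof}
All operators $K$ below are associated with $a/h$. Let $K:=K^\pm$ and $K_>:=\Pi^\perp K$. Schur's formula gives $\det\big((1-K)(1-K_>)^{-1}\big)=\det M(a)/\det M(0)$. Moreover $\Tr(K^4-K_>^4)$ is the same for both signs, by transposition. So $\Delta^\pm(a/h)$ is the product of $\det M(a)/\det M(0)$ and of the exponential of
\begin{equation}\label{eq:traces}
 \sum_{j\le3}\frac{\Tr(K^j-K_>^j)}j-\frac18\lim_{m'\to\infty}\Tr\big((\Pi^\perp K_0)^4-K_{m'}^4\big)-\sum_{j\ge5}\frac{\Tr K_>^j}j .
\end{equation}
In Fourier space, each trace is a sum over a momentum $k$ and over frequencies $q_1+\dots+q_j=0$ of $a$. The propagators are evaluated at $h(k+q_1+\dots+q_i)$. We regard them as step functions of $\xi\approx hk$, and replace them one at a time by their value at $\xi$.

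To estimate the error, let $n:=1+\sum|q_i|$. The function $1_{|\xi|\le\Lambda}(\sigma^\pm\cdot\xi)^{-1}$ lies in $L^1\cap L^3$, and changes by $O(\Lambda^Ch^{1/5}n)$ in this space. The functions $1_{|\xi|>\Lambda}(\sigma^\pm\cdot\xi)^{-1}$ and $(\gamma\cdot\xi-\ri hm')^{-1}$, with $hm'\ge1$, are bounded in $L^5\cap L^\infty$, and change by $O(\Lambda^Ch^{1/5}n)$ in $L^{5/2}\cap L^5$. H\"older's inequality then applies to every term: for $j\le3$ there is at least one low-momentum factor, and for $j=4$ we put the difference in $L^{5/2}$ and the other factors in $L^5$. The sums over the $q_i$ are controlled by $\|a\|_1$, and the sum over $j$ converges geometrically. Thus, up to $O(\Lambda^Ch^{1/5-4})$, we may replace the traces in~\eqref{eq:traces} by $(2\pi h)^{-4}$ times the phase-space integrals of the symbols.

We have $-\sum_j\frac1j\tr\big((\sigma^\pm\cdot\xi)^{-1}\sigma^\pm\cdot v\big)^j=\log\big((\xi-v)^2/\xi^2\big)$ for small $v$. By~\eqref{eq:mean}, only the term $j=2$ has a non-zero spherical mean, and it contributes $-\frac{\pi^2}2\Lambda^2v^2$ to~\eqref{eq:traces}. The regulator contributes minus the quartic Taylor term in $v$ of $\int_{|\xi|\le r}\log((\xi-v)^2+h^2m'^2)\,\rd\xi$, as $r\to\infty$. This term is a boundary integral, whose limit does not depend on $m'$. By~\eqref{eq:TF}, the contribution is $\frac{\pi^2}{12}(v^2)^2$. The total is $-H(v)$, which proves the first claim for $\beta$ small.

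For $\Delta_m$, all symbol traces are doubled. Dropping $hm$ from the propagators produces errors of the same size as above, and $\log|\det M(0,m)/\det M(0,0)|=O(\Lambda^2h^{-2})$.
\end{proof}

\subsection*{Step 4. Singular values.}
We set
\[
 J(a):=\frac1{24\pi^2}\int_\T|\Im a|^4,\qquad\text{so that}\qquad\inf_{\chi\text{ real}}J(a+\ri\nabla\chi)=\frac12\cI(\Im a).
\]

\begin{lemma}\label{lem:szego}
Fix $n\ge1$. For admissible $a$ and $h^n\le\delta\le h^{1/2}$,
\[
 \max_{\|B\|\le\delta}h^4\log\big|c(a)\det(M(a)+B)\big|=J(a)+o(1).
\]
In addition, $h^4\log|f(a,m)|\le2J(a)+o(1)$ for bounded complex $m$.
\end{lemma}

\begin{proof}
The maximum of $\log|\det(M+B)|$ is $\Psi(\delta):=\sum_j\log(s_j+\delta)$, where the $s_j$ are the singular values of $M$. We approximate $M$ by circulant blocks, as is usual for locally Toeplitz matrices~\cite{Til98}.

Let $L:=\lfloor h^{-1/4}\rfloor$. We truncate $a$ to the frequencies $|q|\le L$, which changes $M$ by $O(\Lambda/L)$ in norm. The term $\Pi VEV\Pi$ then has rank $O(L\Lambda^3h^{-3})$. We cut the momentum lattice into cubes of side $L^2$, and discard those which meet the sphere $|hk|=\Lambda$. In each remaining cube, we freeze $hk$ and make the convolution by $\hat a$ periodic. Up to an operator of rank $O(\Lambda^4h^{1/4-4})$ and one of norm $O(\Lambda h^{1/4})$, the matrix $M$ is thus unitarily equivalent to the direct sum of the matrices $\sigma^\pm\cdot(\xi-a(x))$, over a grid of mesh $O(h^{1/2})$ in $\T\times\{|\xi|\le\Lambda\}$.

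Let $\delta\in\{h^{1/8},h^{1/16}\}$. By interlacing, and since $s\mapsto\log(s+\delta)$ is $\delta^{-1}$-Lipschitz,
\[
 \Psi(\delta)=\frac1{(2\pi h)^4}\int_\T\int_{|\xi|\le\Lambda}\tr\log\big(|\sigma^\pm\cdot(\xi-a(x))|+\delta\big)\,\rd\xi\,\rd x+O(\Lambda^Ch^{1/8-4}).
\]
Removing $\delta$ changes the integrand by at most $C(\delta\Lambda/|(\xi-a)^2|)^{1/3}$, whose integral is $O(\Lambda^C\delta^{1/3})$. By~\eqref{eq:TF}, and for $\beta$ small, we get $h^4(\log|c(a)|+\Psi(\delta))=J(a)+o(1)$ for these two values of $\delta$. Since $\Psi$ is increasing and convex in $\log\delta$,
\[
 0\le\Psi(h^{1/8})-\Psi(h^n)\le16n\big(\Psi(h^{1/16})-\Psi(h^{1/8})\big)=o(h^{-4}).
\]
This proves the first claim. The second one follows, because $\|M(a,m)-M(a,0)\|=O(h)$ and the singular values of $M(a,0)$ are those of its two chiral blocks.
\end{proof}

\noindent\underline{Conclusion.} We apply Lemmas~\ref{lem:reduction} and~\ref{lem:szego} with $h=1/|e|$ and $a=he(A-\nabla\chi)$. Using~\eqref{eq:gauge} and optimising over $\chi$ gives Theorem~\ref{th:upper}. In the same way, for fixed $a\in X_1$,
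\begin{equation}\label{eq:upper}
 h^4\log|\Delta^\pm((a+b)/h)|\le\tfrac12\cI(\Im a)+o(1)\qquad\text{as }h+\|b\|_1\to0 .
\end{equation}

\section{Proof of Proposition~\ref{prop:lower}: the lower bound}\label{sec:lower}

We fix the sign and write $f=f^\pm$ and $\sigma=\sigma^\pm$. A quantity is {\em tempered} if it is bounded by $h^{-C}$ for small $h$, with an exponent $C$ which does not depend on the potential. We first allow point interactions on a fine grid, and remove them at the end.

\subsection*{Step 1. Point interactions.}
Let $a$ be admissible. When $f(a)\ne0$, the inverse of $P$ is
\[
 R=E+E_1M^{-1}E_2,\qquad E_1:=(1+EV)\Pi,\quad E_2:=\Pi(1+VE),
\]
and $P(R-E)=E_2$. We need two regularity properties:
\begin{itemize}
\item $E_1$ and $E_2^*$ map $L^2$ to $C^{1/2}$ with tempered norms;
\item the kernel $E(x,y)$ has $C^{1/2}$ norm at most $(hr)^{-C}$ on $\{|x-y|\ge r\}$, for $r\le1$.
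\end{itemize}
Indeed, the kernel of $E_0:=\Pi^\perp(\sigma\cdot hp)^{-1}$ and its gradient are bounded by $h^{-C}|x-y|^{-3}$ and $h^{-C}|x-y|^{-4}$. So $E_0$ maps $L^2\to L^3\to L^{10}\to C^{1/2}$ with tempered norms. Both properties then follow from
\[
 E=\sum_{j=0}^7E_0(VE_0)^j+(E_0V)^4E(VE_0)^4 .
\]

Let $\cG\subset\T$ be the cubic grid of mesh $\ell\sim h^{C_0}$, where $2\pi/\ell$ is an even integer and $C_0$ is a large absolute constant. Let $N:=\#\cG$. We consider parameters $\omega=(a,\alpha,\alpha')$, where $\alpha,\alpha'\in\C^\cG$ are bounded by $1$, and use the norm $\|\omega\|:=\max(\|a\|_2,\|\alpha\|_\infty,\|\alpha'\|_\infty)$. With the spinors $u_x:=(1,\alpha_x)$ and $v_x:=(1,\alpha'_x)^T$, we define the $N\times N$ matrix
\[
 \cR(\omega)_{xy}:=u_x\big[1_{x\ne y}E(x,y)+(R-E)(x,y)\big]v_y .
\]
It has the form $\cR=\cE+\cE_1M^{-1}\cE_2$, with tempered matrices $\cE,\cE_1,\cE_2$. For an $N\times N$ matrix $Y$, we set
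\[
 F(\omega,Y):=f(a)\det(1-Y\cR(\omega))=c(a)\det\begin{pmatrix}M&\cE_2\\ Y\cE_1&1-Y\cE\end{pmatrix}.
\]
The last expression is holomorphic in $(\omega,Y)$, also where $f(a)=0$. For small $Y$,
\begin{equation}\label{eq:schur}
 F(\omega,Y)=c(a)\det(1-Y\cE)\det\big(M-\cE_2(1-Y\cE)^{-1}Y\cE_1\big).
\end{equation}
Hence, by Lemma~\ref{lem:szego}, there is an absolute constant $n_0$ such that
\begin{equation}\label{eq:Fupper}
 h^4\log|F(\omega,Y)|\le J(a)+o(1)\qquad\text{for }\|Y\|\le h^{n_0}.
\end{equation}
For $\varphi\in\R^\cG$, viewed as a diagonal matrix, we define
\[
 \Theta(\omega,\varphi):=\max_{\|Y\|\le h^{n_0+2}}h^4\log|F(\omega,\re^\varphi Y\re^{-\varphi})| .
\]
This function is convex in $\varphi$, by the three lines theorem. It is unchanged when $\omega$ and $\varphi$ are translated by the same vector of $\cG$.

\subsection*{Step 2. Lower bound for smooth weights.}
Let $\varepsilon\in\{\pm1\}^\cG$ take opposite values at neighbouring points, and let $\bar\omega:=(a,h\varepsilon,h\varepsilon)$.

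\begin{lemma}\label{lem:smooth}
Let $\chi$ be smooth and real, and assume that $a$ and $a':=a+\ri\nabla\chi$ are admissible. Then $\Theta(\bar\omega,\chi/h)\ge J(a')-o(1)$, uniformly in $a$ and $\chi$.
\end{lemma}

\begin{proof}
By continuity we may assume that $f(a)\ne0$. We put a prime on the objects associated with $a'$. We have $R'=\re^{-\chi/h}R\re^{\chi/h}$, so $\re^{-\chi/h}\cR\re^{\chi/h}$ and $\cR'$ agree off the diagonal. On the diagonal, they differ by $u_yD(y,y)v_y$, where
\[
 D:=\re^{-\chi/h}E\re^{\chi/h}-E'=(R'-E')-\re^{-\chi/h}(R-E)\re^{\chi/h}.
\]
We claim that $D(y,y)$ is tempered. On the ball $|x-y|\le\ell$ we have $|\chi(x)-\chi(y)|\le h$. The first expression shows that $D(x,y)$ is tempered for $\ell/2\le|x-y|\le\ell$. The second one shows that $D$ is continuous, and that $P'D=E_2'-\re^{-\chi/h}E_2\re^{\chi/h}$ has a tempered kernel in the ball. Let $\vartheta$ be a cut-off function for this ball, equal to one for $|x-y|\le\ell/2$. Convolving with the fundamental solution of $\sigma\cdot\nabla$, which is $O(|x|^{-3})$, we get
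\[
 \|\vartheta D(\cdot,y)\|_{L^\infty}\le h^{-C}+C\ell\Lambda h^{-1}\|\vartheta D(\cdot,y)\|_{L^\infty},
\]
and the claim follows.

By~\eqref{eq:gauge} and Lemma~\ref{lem:reduction}, $|f(a)|=|f(a')|\re^{o(h^{-4})}$. Up to this factor, $F(\bar\omega,\re^{\chi/h}Y\re^{-\chi/h})$ is therefore given by~\eqref{eq:schur} for the potential $a'$, with $\cE'$ replaced by another tempered matrix $\widetilde\cE$.

We now show that $\cE_1'$ has a tempered left inverse. Let $\phi\in\Ran\Pi$ and $\psi:=E_1'\phi$, so that $\Pi\psi=\phi$. The entries of $\cE_1'\phi$ are $\psi_1(x)+h\varepsilon_x\psi_2(x)$. Comparing neighbouring points gives
\[
 \|\phi\|_{L^2}\le C\|\psi\|_{L^\infty}\le Ch^{-1}\big(\|\cE_1'\phi\|+\ell^{1/2}\|\psi\|_{C^{1/2}}\big),
\]
and the last term can be absorbed if $C_0$ is large. Likewise, $\cE_2'$ has a tempered right inverse. Given $B$ with $\|B\|\le h^n$ and $n$ large, we can thus solve $-\cE_2'Y_0\cE_1'=B$, and set $Y:=Y_0(1+\widetilde\cE Y_0)^{-1}$. Then $\|Y\|\le h^{n_0+2}$ and $|\det(1-Y\widetilde\cE)|\ge1/2$, while the last determinant in~\eqref{eq:schur} is $\det(M'+B)$. We conclude with Lemma~\ref{lem:szego}.
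\end{proof}

\subsection*{Step 3. Absence of zero modes gives a weight.}
We now fix $a\in X_3$, independent of $h$, and $n\ge n_0+3$. Let $\omega_0:=(a,0,0)$ and
\[
 \Gamma:=\sup\big\{h^4\log|F(\omega,Z)|,\ \|\omega-\omega_0\|\le h,\ Z\text{ diagonal},\ \|Z\|\le h^n\big\}.
\]
The aim of Steps 3 and 4 is to find $t>0$, depending only on $n$, such that
\begin{equation}\label{eq:Gamma}
 \tfrac12\cI(\Im a)\le(1-t)J(a)+t\Gamma+o(1).
\end{equation}
We use two elementary lemmas.

\begin{lemma}\label{lem:selection}
Let $g_1,\dots,g_L$ be holomorphic on a ball $B(z_0,r)$ of a Banach space, with $|g_l|\le\re^T$ and $|g_l(z_0)|\ge\re^{-T}$, where $T\ge1$. There is a ball of radius $r/(640L^2T^2)$ in $B(z_0,r)$ on which each $\log|g_l|$ is at least $-3LT$ and has oscillation at most $1$.
\end{lemma}

\begin{proof}
Let $g:=\prod g_l$ and $\lambda:=8LT/r$. Ekeland's principle for $\log|g|$ gives a point $z_1$ with $\|z_1-z_0\|\le r/4$ and $|g(z_1)|\ge|g(z_0)|$, such that $|g|\le\re\,|g(z_1)|$ on $B(z_1,1/\lambda)$. By the Schwarz lemma, $g$ has no zero in $B(z_1,1/(4\lambda))$. On this ball, $T-\log|g_l|$ is non-negative and pluriharmonic, and its value at $z_1$ is at most $2LT$. It remains to apply Harnack's inequality on complex lines through $z_1$.
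\end{proof}

The second lemma builds a perturbation from a prescribed zero mode, as Loss and Yau do in~\cite{LY86}. It is a version of the comparison between structured singular values and diagonal scalings, known in control theory~\cite{Doy82}.

\begin{lemma}\label{lem:cycles}
Let $G$ be an $N\times N$ matrix such that $1-ZG$ is invertible for all diagonal $Z$ with $\|Z\|<r$. Then, for all distinct $x_1,\dots,x_k$,
\[
 |G_{x_1x_2}G_{x_2x_3}\cdots G_{x_kx_1}|\le(N/r)^k .
\]
\end{lemma}

\begin{proof}
Write the left-hand side as $\lambda^k$, and assume that $\lambda>0$. There are $\rho_i>0$ with $|G_{x_ix_{i+1}}|\rho_{i+1}=\lambda\rho_i$, the indices being taken modulo $k$. Let $\xi$ be supported on the cycle, with $|\xi_{x_i}|=\rho_i$ and independent uniform phases. Conditionally on all phases but that of $\xi_{x_{i+1}}$, the number $(G\xi)_{x_i}$ is uniform on a circle of radius $\lambda\rho_i$. So its modulus is less than $\lambda\rho_i/N$ with probability at most $1/(2N)$. For some choice of phases, this happens for no $i$. We set $Z_x:=\xi_x/(G\xi)_x$ on the cycle, and $Z_x:=0$ elsewhere. Then $(1-ZG)\xi=0$ and $\|Z\|\le N/\lambda$, hence $N/\lambda\ge r$.
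\end{proof}

The function $z\mapsto f(za)$ equals $1$ at the origin, and is at most $\re^{O(h^{-4})}$ on $|z|\le5$. By the three circles theorem, $|f(za)|\ge\exp(-h^{-5})$ for some $z$ with $|z-1|\le h^2$. We apply Lemma~\ref{lem:selection} to the function $F$ of $(\omega,Z)$, with $Z$ diagonal, on the ball of radius $h^n$ around $((za,0,0),0)$ for the maximum of the two norms. We obtain a ball of radius $2r_1$ on which $F$ does not vanish, and both $1/r_1$ and $\big|\log|F|\big|$ are tempered. On this ball,
\begin{equation}\label{eq:G}
 F(\omega,Z+Y)=F(\omega,Z)\det(1-YG),\qquad G:=\cR(1-Z\cR)^{-1}.
\end{equation}
The entries $G_{xy}=-F^{-1}\partial F/\partial Y_{yx}$ are holomorphic there. By Cauchy's estimate, they are bounded by $\re^T$ with $T$ tempered. On the concentric ball of radius $r_1$, Lemma~\ref{lem:cycles} applies to $G$ with $r=r_1$.

We need a single weight for a whole neighbourhood. Let $\tau:=\re^{-NT}$. We add to each $G_{xy}$ a constant of modulus $\tau$, so that the sum has modulus at least $\tau$ at the centre. Lemma~\ref{lem:selection}, applied to these $N^2$ functions on the ball of radius $r_1$, gives a ball of centre $(\omega_*,Z_*)$ and radius $r_2$, with $1/r_2$ tempered, on which
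\[
 |G_{xy}|\le7g_{xy},\qquad g_{xy}:=\max\big(|G_{xy}(\omega_*,Z_*)|,\tau\big).
\]
The product of the $g_{xy}$ along a simple cycle of length $k$ is at most $(N/r_1)^k$. This is Lemma~\ref{lem:cycles} if no factor equals $\tau$, and otherwise the product is at most $1$. We can therefore define $\varphi(x)$ as the maximum of $\sum_i\log(r_1g_{x_ix_{i+1}}/N)$ over all paths starting from $x$, including the empty one. Then
\[
 0\le\varphi\le NT,\qquad g_{xy}\le(N/r_1)\,\re^{\varphi(x)-\varphi(y)} .
\]
Hence $\re^{-\varphi}G\re^\varphi$ is tempered on the last ball. By~\eqref{eq:G}, there is $n_1\ge1$, depending only on $n$, such that
\begin{equation}\label{eq:weighted}
 h^4\log|F(\omega,Z+\re^\varphi Y\re^{-\varphi})|\le\Gamma+o(1)
\end{equation}
whenever $Z$ is diagonal and $\|\omega-\omega_*\|$, $\|Z-Z_*\|$ and $\|Y\|$ are at most $h^{n_1}$.

\subsection*{Step 4. Smoothing the weight.}
~

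\noindent\underline{Interpolation.} Let $\kappa:=\beta/20$ and $t:=\kappa/n_1$. Take $\omega'$, $Z'$ and $Y$ of norm at most one, with $Z'$ diagonal. We consider, on the strip $0\le\Re\zeta\le1$, the bounded holomorphic function
\[
 \zeta\mapsto F\Big(\omega_*+h^{\kappa(1-\zeta)+n_1\zeta}\omega',\ Z_*+h^{(n_0+1)(1-\zeta)+n_1\zeta}\big(Z'+\re^{\zeta\varphi}Y\re^{-\zeta\varphi}\big)\Big).
\]
It is controlled by~\eqref{eq:Fupper} on $\Re\zeta=0$, and by~\eqref{eq:weighted} on $\Re\zeta=1$. At $\zeta=t$, the two powers of $h$ are at least $h^{2\kappa}$ and $h^{n_0+2}$. In particular, we can choose $Z'$ so as to cancel $Z_*$. The three lines theorem gives
\begin{equation}\label{eq:Xi}
 \Theta(\omega,t\varphi)\le\Xi:=(1-t)J(a)+t\Gamma+o(1)\qquad\text{for }\|\omega-\omega_0\|\le\tfrac12h^{2\kappa}.
\end{equation}

\noindent\underline{Averaging.} Let $\rho:=h^{3\kappa}$. Since $a\in X_3$, inequality~\eqref{eq:Xi} applies to all translates of $\bar\omega$ by vectors $y\in\cG$ with $|y|\le\rho$. Translating back, we get $\Theta(\bar\omega,t\varphi(\cdot-y))\le\Xi$. Let $\eta\ge0$ be a fixed smooth bump function, rescaled to have support in $|y|\le\rho$ and normalised by $\sum_{y\in\cG}\eta(y)=1$. We set
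\[
 \chi(x):=ht\sum_{z\in\cG}\varphi(z)\eta(x-z).
\]
By convexity, $\Theta(\bar\omega,\chi/h)\le\Xi$. Moreover $\|\chi\|_{H^k}\le C_k\rho^{-k}NT$ for all $k$.

\medskip
\noindent\underline{Admissibility.} By~\eqref{eq:Fupper}, both $\Xi$ and $\Theta(\bar\omega,0)$ are at most $J(a)+o(1)$. By convexity, so is $\Theta(\bar\omega,\lambda\chi/h)$ for $0\le\lambda\le1$. As long as $\|\lambda\nabla\chi\|_1\le\Lambda/20$, Lemma~\ref{lem:smooth} then shows that $\lambda\nabla\chi$ is bounded in $L^4$. In that case, interpolation between $L^2$ and $H^k$ gives, for $k$ large,
\[
 \|\lambda\nabla\chi\|_1\le C\|\lambda\nabla\chi\|_{H^4}\le C\big(\rho^{-k-1}NT\big)^{4/k}\le\rho^{-5}=\Lambda^{3/4}.
\]
By continuity in $\lambda$, the value $\Lambda/20$ is never reached. So Lemma~\ref{lem:smooth} applies with $\lambda=1$, and $J(a+\ri\nabla\chi)\le\Xi+o(1)$. This proves~\eqref{eq:Gamma}.

\subsection*{Step 5. Back to vector potentials.}
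The point interactions are removed by the next lemma, which we prove after completing the argument.

\begin{lemma}\label{lem:transfer}
There is an absolute constant $n\ge n_0+3$ such that, with $\theta:=1/50$, for all $\omega=(a,\alpha,\alpha')$ with $\|a\|_1\le\Lambda/20$, and all diagonal $Z$ with $\|Z\|\le h^n$,
\[
 h^4\log|F(\omega,Z)|\le(1-\theta)J(a)+\theta\sup_{\|b\|_2\le h}h^4\log|f(a+b)|+o(1).
\]
\end{lemma}

Let $d:=J(a)-\frac12\cI(\Im a)$. By~\eqref{eq:Gamma} and Lemma~\ref{lem:transfer}, there is $b$ with $\|b\|_2\le2h$ and $h^4\log|f(a+b)|\ge J(a)-d/(t\theta)-o(1)$. To improve its regularity, we set
\[
 b_\zeta:=\sum_q\big(h^{-1/2}(1+|q|)\big)^\zeta\,\hat b(q)\re^{\ri q\cdot x},\qquad-s\le\Re\zeta\le1 .
\]
We have $\|b_\zeta\|_1\le2h^{1/2}$ in the strip, and $\|b_\zeta\|_s\le h$ on its left edge. The three lines theorem at $\zeta=0$, with Lemma~\ref{lem:szego} on the right edge, gives
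\[
 \sup_{\|b\|_s\le h}h^4\log|f(a+b)|\ge J(a)-\frac{s+1}{t\theta}\,d-o(1).
\]
The constants $t$ and $\theta$ do not depend on $a$. By~\eqref{eq:gauge}, we may replace $a$ by $a+\ri\nabla\chi_0$ in Proposition~\ref{prop:lower}, which makes $d$ as small as we wish. The proposition now follows from Lemma~\ref{lem:reduction}.

\subsection*{Proof of Lemma~\ref{lem:transfer}}
By continuity we may assume that $f(a)\ne0$. Let $U_0:=\sup_{\|b\|_2\le h}|f(a+b)|$, and let $U$ stand for $\exp(h^{-4}(J(a)+o(1)))$. We expand in principal minors,
\begin{equation}\label{eq:minors}
 F(\omega,Z)=\sum_{S\subset\cG}f(a)\det\cR_{SS}\prod_{x\in S}(-Z_x).
\end{equation}
Fix a non-empty set $S=\{x_1,\dots,x_k\}$, and write $u_i=u_{x_i}$ and $v_i=v_{x_i}$. For $|y_i-x_i|\le\ell/4$, let
\[
 W(y):=f(a)\det\Big(u_i\big[1_{i\ne l}E(y_i,y_l)+(R-E)(y_i,y_l)\big]v_l\Big)_{1\le i,l\le k}.
\]
Let $\eta_j$ be a standard mollifier of radius $2^{-j}\ell/4$, and set $\nu_0:=\eta_0$ and $\nu_j:=\eta_j-\eta_{j-1}$. Then
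\[
 f(a)\det\cR_{SS}=\sum_{\mathbf j\in\mathbb N^k}W_{\mathbf j},\qquad W_{\mathbf j}:=\int W(y)\prod_i\nu_{j_i}(y_i-x_i)\,\rd y .
\]
We estimate $W_{\mathbf j}$ in two ways, in terms of $|\mathbf j|:=\sum j_i$.

\medskip
\noindent\underline{First bound.} The number $W_{\mathbf j}$ is an average of mixed differences of $W$, with a step at most $2^{-j_i}\ell$ in each variable such that $j_i\ge1$. A difference in $y_i$ is the sum of a difference of the $i$-th row and of a difference of the $i$-th column. This produces at most $2^k$ determinants. We extract a factor $2^{-j_i/4}$ from each modified row or column. By the $C^{1/2}$ estimates of Step 1, each remaining matrix has the form $\widetilde\cR=\widetilde\cE+\widetilde\cE_1M^{-1}\widetilde\cE_2$, with tempered $\widetilde\cE,\widetilde\cE_1,\widetilde\cE_2$. As in~\eqref{eq:Fupper}, we have $|f(a)\det(1-z\widetilde\cR)|\le U$ for $|z|\le h^C$. Cauchy's estimate for the coefficient of $z^k$ yields
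\begin{equation}\label{eq:first}
 |W_{\mathbf j}|\le h^{-Ck}\,2^{-|\mathbf j|/4}\,U .
\end{equation}

\noindent\underline{Second bound.} Define the potentials $w_i$ by $\sigma\cdot w_i=\nu_{j_i}(\cdot-x_i)v_iu_i$. They have disjoint supports, and $\|w_i\|_2\le h^{-C}2^{6j_i}$. Let $w:=\sum z_iw_i$. The differential of $\log\det M$ is $-\Tr((R-E)\,\rd V)$, so for small $z$,
\begin{equation}\label{eq:loops}
 \log\frac{\det M(a+w)}{\det M(a)}=-\sum_{r\ge1}\frac1r\Tr\big((R\,\sigma\cdot w)^r-(E\,\sigma\cdot w)^r\big).
\end{equation}
For $B\in\{E,R\}$, we introduce the polynomial
\[
 D_B(z):=\sum_{I\subset\{1,\dots,k\}}\int\det\big(u_iB(y_i,y_l)v_l\big)_{i,l\in I}\prod_{i\in I}(-z_i)\nu_{j_i}(y_i-x_i)\,\rd y_i,
\]
where $E(y_i,y_i)$ is replaced by $0$, and $R(y_i,y_i)$ by $(R-E)(y_i,y_i)$. We compute modulo $z_1^2,\dots,z_k^2$. Decomposing permutations into cycles shows that $\log D_B$ is minus the sum over all cycles with distinct indices. Hence $\log D_R-\log D_E$ agrees with~\eqref{eq:loops}, that is
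\[
 c(a)\det M(a+w)\,D_E(z)\equiv f(a)D_R(z).
\]
The coefficient of $z_1\cdots z_k$ on the right is $\pm W_{\mathbf j}$. On the polydisc $|z_i|\le h^C2^{-6j_i}$ with $C$ large, we have $\|w\|_2\le h$, $|c(a)|\le2|c(a+w)|$ and $|D_E|\le2$. By Cauchy's estimate,
\begin{equation}\label{eq:second}
 |W_{\mathbf j}|\le h^{-Ck}\,2^{6|\mathbf j|}\,U_0 .
\end{equation}

\noindent\underline{Conclusion.} We take the geometric mean of~\eqref{eq:first} and~\eqref{eq:second}, with weights $1-\theta$ and $\theta$. Since $(1-\theta)/4>6\theta$, we can sum over $\mathbf j$, and we get $|f(a)\det\cR_{SS}|\le h^{-Ck}U^{1-\theta}U_0^\theta$. This also holds for $S=\emptyset$. By~\eqref{eq:minors},
\[
 |F(\omega,Z)|\le(1+h^{n-C})^N\,U^{1-\theta}U_0^\theta,
\]
and the first factor is at most $2$ for $n$ large. \qed

\section{Proof of Theorem~\ref{th:main}: typical fields}\label{sec:random}

We fix $e\ne0$ and set $h:=1/r$.

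\subsection*{Step 1. Real random perturbations.}
Let $(\phi_k)$ be the real Fourier basis of vector fields, and let $\lambda_k:=1+|q_k|$, where $q_k$ is the frequency of $\phi_k$. With $s_1:=s_0+8$, we set
\[
 r_k:=h^{1/3}\lambda_k^{-s_1},\qquad\rho_k:=h^{2/3}\lambda_k^{-s_1-5}.
\]
Fix a real $A\in X_3$. By~\eqref{eq:upper}, there is $\epsilon_h\to0$ such that
\[
 u(z):=h^4\log\Big|\Delta^\pm\Big(\frac eh\Big(A+\sum_kz_k\phi_k\Big)\Big)\Big|-\frac12(\Im e)^4\cI(A)-\epsilon_h
\]
is non-positive on the product of the discs $|z_k|\le r_k$. It is upper semi-continuous on this compact set, and subharmonic in each variable. So the mean value inequalities below, which hold for finitely many variables, extend to all of them by Fatou's lemma.

Proposition~\ref{prop:lower} with $s=s_1+10$ gives a point $z^*$ with $u(z^*)\to0$ and $\sum|z_k^*|/\rho_k\to0$. By Harnack's inequality in each variable, the mean of $u$ over the product of the circles $|z_k|=\rho_k$ is at least $2u(z^*)$. From the uniform law on each circle, we start an independent Brownian motion, and we stop it when it hits the real axis or the circle $|z_k|=r_k$. This does not decrease the mean of $u$. All coordinates end on the real axis with probability $1-O(\sum\rho_k/r_k)\to1$.

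Let $\pi_h$ be the law of $g:=\sum z_k\phi_k$, conditioned on this event. It depends neither on $A$ nor on the sign. It is carried by real potentials with $\|g\|_{s_0+3}=O(h^{1/3})$, and $\int|u|\,\rd\pi_h\to0$. Adding the two signs, we obtain, for every $A$,
\begin{equation}\label{eq:massless}
 h^4\log|\Delta_0(e(A+g)/h)|-(\Im e)^4\cI(A+g)\to0\quad\text{in $\pi_h$-probability.}
\end{equation}

\subsection*{Step 2. Positive masses.}
We use a standard consequence of the Riesz representation: a subharmonic function $v\le0$ on the disc $|m|<4m_0$ satisfies $\int_0^{m_0}|v|\le Cm_0|v(0)|$.

Let $\epsilon>0$, choose $\chi$ optimal up to $\epsilon$ in~\eqref{eq:def:I}, and set $a:=e(A+g-\nabla\chi)$. By Lemma~\ref{lem:szego}, we can apply the above inequality to $v(m):=h^4\log|f(a,m)|-2J(a)-\epsilon$. By~\eqref{eq:gauge}, \eqref{eq:massless} and Lemma~\ref{lem:reduction}, we have $|v(0)|=O(\epsilon)$ with probability tending to one. Using Lemma~\ref{lem:reduction} again, and since $\epsilon$ and $m_0$ are arbitrary, we find that~\eqref{eq:massless} holds for $\Delta_m$, in $\pi_h\otimes\varrho$-probability.

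\subsection*{Step 3. Conclusion.}
We now draw $A$ according to $\mu$, independently of $g$. By dominated convergence, the previous limits hold in probability with respect to $(A,g,m)$. By the Cameron--Martin theorem, the law of $A+g$ is at distance $O(h^{1/3})$ from $\mu$ in total variation. This proves~\eqref{eq:main}.

Along a suitable sequence of radii, \eqref{eq:main} holds almost surely for all $e$ in a countable dense subset of the unit circle which contains $\ri$. Together with Theorem~\ref{th:upper}, this gives the order, the type, and the indicator function on a dense set of angles. The second point follows, since the indicator of an entire function of finite type is continuous.

Finally, the functions $u_r(e):=r^{-4}\log|\Delta_m(reA)|$ are subharmonic and locally uniformly bounded above. By~\eqref{eq:main} and Fubini's theorem, every sequence of radii has a subsequence along which, almost surely, $u_r\to(\Im e)^4\cI(A)$ almost everywhere. By compactness of subharmonic functions, the convergence then holds in $L^1_{\rm loc}(\C)$. Taking Laplacians and dividing by $2\pi$ gives the limiting measure. Its mass on the unit disc is $\frac32\cI(A)$, which proves the third point.

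\section{Proof of Theorem~\ref{th:R4}: the whole space}\label{sec:R4}

\subsection*{Step 1. A symmetric field.}
We use a field for which the variables separate, in the spirit of~\cite{Adl74,BIPZ78}. Let $\phi\in C_c^\infty((1,2),\R)$ be non-zero, and set
\[
 A_0(x):=\phi(|x|)\,(-x_2,x_1,-x_4,x_3).
\]
We claim that $\Delta_m(eA_0)$ has at least $cR^4$ zeros in $|e|\le R$, for $R$ large.

The multiplicity of a zero is that of the characteristic value of the pencil $\gamma\cdot(p-eA_0)-\ri m$, and it is preserved by Schur complements~\cite{GS71}. Eliminating one chirality leaves the two scalar pencils
\[
 (p-eA_0)^2\pm e\big(4\phi(r)+r\phi'(r)\big)+m^2,\qquad r=|x| .
\]
We keep the sign $+$. On the spherical harmonics of degree $l\ge1$, the operator $(-x_2,x_1,-x_4,x_3)\cdot p$ has the eigenvalues $k=-l,-l+2,\dots,l$, each with multiplicity $l+1$. In the corresponding channel, the pencil is $H_l+W_e$ on $L^2(\R^+)$, with
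\[
 H_l:=-\partial_r^2+\frac{(l+1)^2-1/4}{r^2}+m^2,\qquad W_e:=e^2r^2\phi^2-2ek\phi+e(4\phi+r\phi').
\]
Its characteristic values are the zeros of $d(e):=\det(1+H_l^{-1/2}W_eH_l^{-1/2})$. For a fixed interval $I\subset[1,2]$, the $j$-th eigenvalue of $H_l^{-1/2}1_IH_l^{-1/2}$ is comparable to $(j^2+l^2)^{-1}$, by Dirichlet--Neumann bracketing. Hence
\[
 \log|d(e)|\le\sum_j\log\Big(1+C\frac{|e|^2+|e|l}{j^2+l^2}\Big)\le C|e| .
\]
By Jensen's formula, the number $n(s)$ of zeros of $d$ in $|e|\le s$ is at most $Cs$.

Assume now that $|k|\le l/4$, and take $e=\pm\lambda l$, with $\lambda\ge1$ fixed and $l$ large. Then $W_e\ge W_+-W_-$, where $W_+:=\frac12e^2r^2\phi^2$ and $W_-:=\frac14l^2r^{-2}1_{[1,2]}\le\frac12H_l$. So
\[
 d(e)\ge\det\big(1+H_l^{-1/2}W_+H_l^{-1/2}\big)\det\big(1-H_l^{-1/2}W_-H_l^{-1/2}\big)\ge\re^{c\lambda l-Cl}.
\]
We fix $\lambda$ so that the right-hand side is at least $\re^l$. By Hadamard's theorem, $d(e)d(-e)=\prod_j(1-e^2/e_j^2)$, where the $e_j$ are the zeros of $d$. Therefore
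\[
 2l\le\int_0^\infty\frac{2\lambda^2l^2\,n(s)}{s(s^2+\lambda^2l^2)}\,\rd s .
\]
Since $n(s)\le Cs$, the values of $s$ outside $[l/C',C'l]$ contribute at most $l$ if $C'$ is large. Thus $n(C'l)\ge c'l$. We sum over the channels with $|k|\le l/4$ and $R/2\le C'l\le R$. Their number is of order $R^3$, and the claim follows.

\subsection*{Step 2. Generic fields.}
We follow the method introduced by Christiansen for resonances~\cite{Chr05}. It relies on the following theorem of Lelong, see~\cite[Chapter 1]{LG86}. Let $\Phi$ be entire on $\C^2$. If $\Phi(z,\cdot)$ has order at most $4$ for all $z$, and exactly $4$ for one $z$, then it has order $4$ for all $z$ outside a polar set.

Let $K(z)$ be the operator $K_m$ associated with $zA+(1-z)A_0$, and let $\Phi(z,e):=\det(1-e^5K(z)^5)$. As a function of $e^5$, this is a canonical product of genus zero. So its order in $e$ is the exponent of convergence of the zeros of ${\det}_5(1-eK(z))$. This exponent is at most $4$, because $K(z)$ belongs to all Schatten classes of exponent larger than four~\cite[Chapter 4]{Sim05}. It equals $4$ at $z=0$ by Step 1. Polar subsets of $\R$ have Lebesgue measure zero, so it equals $4$ for almost all real $z$. For these values, the determinant has order at least $4$, hence exactly $4$. Setting $t=(1-z)/z$ and rescaling $e$ completes the proof.

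\end{document}
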